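\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sm}{\mathbb S^m}
\newcommand{\K}{\mathcal K_0}
\newcommand{\N}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gau}{\mathcal G_K\circ\vec\rho_K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The Gauss image problem for arbitrary measures}
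\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords:} Convex bodies, Gauss image problem, Optimal mass transport, Morse--Sard theorem.}

\begin{abstract}
We give a necessary and sufficient condition for the Gauss image problem to be solvable for two arbitrary Borel probability measures on $\Sm$, with a bound of optimal order on the ratio of the radii of a solution. We also show that uniqueness up to dilation on each connected component of the support of the reference measure holds if and only if $m\le 2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda$ and $\mu$ be Borel probability measures on the unit sphere $\Sm\subset\R^{m+1}$, $m\ge1$. The Gauss image problem \cite{BLYZZ} asks for a convex body $K$, having the origin as an interior point, such that
\begin{equation}\label{GIP}
\mu(\omega)=\lambda\big(\Gau(\omega)\big)\qquad\text{for every Borel set }\omega\subset\Sm ,
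\end{equation}
and asks to what extent $K$ is unique. Here $\vec\rho_K:\Sm\to\partial K$ is the radial map and $\mathcal G_K$ is the multivalued Gauss map.

We call $\omega\subset \Sm$ \emph{convex} if it is the trace of a closed convex cone other than $\{0\}$ and $\R^{m+1}$. For $F\subset\Sm$ we write
\[
F^*=\{n\in\Sm;\ \la n,x\ra\le0\ \ \forall x\in F\},\qquad F_\delta=\{n\in\Sm;\ d(n,F)<\delta\},
\]
where $d$ is the spherical distance. For uniform $\lambda$, Aleksandrov \cite{Alex} showed that \eqref{GIP} is solvable exactly when $\lambda(\omega^*)+\mu(\omega)<1$ for all convex $\omega$. This condition remains sufficient for absolutely continuous $\lambda$ \cite{Ber16,BLYZZ}, but it is no longer necessary. Semenov introduced a weaker one and solved the problem for $\lambda$ absolutely continuous and $\mu$ finitely supported \cite{SemW}. He also treated finitely supported measures when the atoms of $\lambda$ have equal weights \cite{SemD}.

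The most general existence theorem we know of is due to Bertrand \cite{Ber23}. It provides a solution when $\lambda$ is absolutely continuous, $\mu$ is not concentrated on a closed hemisphere, and there is $\beta\in(0,\pi/2)$ such that
\begin{equation}\label{WA}
\mu(F)\le\lambda(F_{\pi/2-\beta})\quad\text{for every closed set $F$ lying in a closed hemisphere.}
\end{equation}

In this paper no assumption is made on either measure. We use the following condition which, like Aleksandrov's, involves convex sets only.

\begin{defi}
The measures $\lambda$ and $\mu$ satisfy the \emph{relaxed Aleksandrov condition} if for every convex $\omega$ there is $\delta>0$ such that
\begin{equation}\tag{A}\label{A}
\lambda\big((\omega^*)_\delta\big)+\mu(\omega_\delta)\le1 .
\end{equation}
\end{defi}

In other words, equality is allowed in Aleksandrov's inequality, provided that $\mu$ has no mass just outside $\omega$ and $\lambda$ has none just outside $\omega^*$.

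Following Oliker \cite{Oliker}, set $c(n,x)=-\ln\la n,x\ra$ if $\la n,x\ra>0$, and $c(n,x)=+\infty$ otherwise. We shall see that, under \eqref{A}, the mass transport problem from $\lambda$ to $\mu$ with cost $c$ has an optimal plan $\pi_o$, and that $c$ is finite on $\supp\pi_o$.

\begin{defi}\label{def-crit}
A pair $(n,x)$ is \emph{critical} if for every $\eta>0$ there are $(n_1,x_1),\dots,(n_k,x_k)\in\supp\pi_o$ with $n_1=n$ and $x_k=x$ such that, setting $n_{k+1}=n_1$,
\[
\sum_{i=1}^k c(n_{i+1},x_i)<\sum_{i=1}^k c(n_i,x_i)+\eta .
\]
\end{defi}

This notion turns out not to depend on the choice of $\pi_o$. Finally, a \emph{d.c.\ hypersurface} is a subset of $\Sm$ which, in some gnomonic chart, is the graph of a difference of two convex functions on $\R^{m-1}$. Our main result is the following.

\begin{thm}\label{main}
Let $\lambda$ and $\mu$ be Borel probability measures on $\Sm$.
\begin{enumerate}[(i)]
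\item Problem \eqref{GIP} has a solution if and only if \eqref{A} holds and, for $\lambda$-almost every $n$, at most one pair $(n,x)$ is critical.
\item If $\lambda$ vanishes on d.c.\ hypersurfaces, then \eqref{GIP} has a solution if and only if \eqref{A} holds.
\item If $\lambda$ charges a d.c.\ hypersurface, then there is a probability measure $\mu$ for which \eqref{A} holds and \eqref{GIP} has no solution.
\end{enumerate}
\end{thm}

\begin{remark}
Part (ii) contains the existence theorem of \cite{Ber23}, see Proposition \ref{prop-WA}. For finitely supported measures, (i) asks that the optimal plan be unique and induced by a map, in agreement with \cite{SemD}. This simpler criterion is false in general (Remark \ref{rem-finite}). In Semenov's version of \eqref{WA} the angle $\beta$ may depend on $F$, and he asks in \cite{SemW,SemU} whether that suffices for absolutely continuous $\lambda$. Example \ref{ex-Sem} shows that it does not. The problem is also posed for submeasures in \cite{BLYZZ}; we do not treat that case.
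\end{remark}

Our proof is quantitative. Say that $\lambda$ and $\mu$ are \emph{$\ep$-related} if some transport plan between them is supported in $\{\la n,x\ra\ge\ep\}$. Condition \eqref{A} holds exactly when this is so for some $\ep>0$ (Proposition \ref{prop-A}). Call $K$ a \emph{weak solution} if some transport plan is supported in $\{(n,x);\ n\in\Gau(x)\}$. Let $r_K$ and $R_K$ be the least and the greatest distance from the origin to $\partial K$.

\begin{thm}\label{radii}
There are constants $c_m,C_m>0$, depending only on $m$, with the following properties.
\begin{enumerate}[(i)]
\item If $\lambda$ and $\mu$ are $\ep$-related, $0<\ep\le 1$, then there is a weak solution $K$ with
\[
\ln (R_K/r_K)\le C_m\,\ep^{-(m+1)/2}.
\]
If \eqref{GIP} has a solution, then it has one satisfying this bound.
\item For every small enough $\ep>0$, there are $\ep$-related measures with smooth positive densities for which every solution satisfies $\ln (R_K/r_K)\ge c_m\,\ep^{-(m+1)/2}$.
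\end{enumerate}
\end{thm}

We turn to uniqueness. Semenov \cite{SemU} proved that the support functions $h_K$ and $h_L$ of two solutions are proportional along every rectifiable path in $\supp\lambda$. Whether connectedness is enough is left open in \cite{SemU} and \cite{Ber23}. Ford \cite{Ford} proves the analogue of Semenov's result for Kantorovitch potentials and raises the same question. The answer depends on the dimension, and when it is negative we find the exact substitute for rectifiability. Recall that a continuous path $P$ has \emph{finite $q$-variation} if the sums $\sum_i|P(t_{i+1})-P(t_i)|^q$ are bounded over all subdivisions. This is the case if $P$ is $1/q$-H\"older.

\begin{thm}\label{uniq}
Let $K$ and $L$ be weak solutions, for instance solutions, for the same measures $\lambda$ and $\mu$.
\begin{enumerate}[(i)]
\item If $m\le2$, then $h_K/h_L$ is constant on each connected component of $\supp\lambda$.
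\item If $m\ge3$, then $h_K/h_L$ is constant along each path of finite $\frac m{m-1}$-variation in $\supp\lambda$.
\item Let $m\ge3$ and $q>\frac m{m-1}$. There are a measure $\lambda$ with smooth density, a measure $\mu$ not concentrated on a closed hemisphere, and two solutions $K,L$ such that $h_K/h_L$ is not constant on $\supp\lambda$, although any two points of $\supp\lambda$ are joined in $\supp\lambda$ by a $1/q$-H\"older path.
\end{enumerate}
\end{thm}

Several of our tools come from earlier work. The transport formulation is that of \cite{Oliker,Ber16}. Rescaling part of a polytope is an idea of \cite{SemW}; the new point in Section \ref{sec-disc} is a monotone quantity which makes the estimate independent of the number of atoms. The chains of Section \ref{sec-pot} go back to Rockafellar \cite{Rock} and are also used in \cite{Ber23,Ford}. Theorem \ref{main}(iii) adapts an argument of Gigli \cite{Gigli} for the quadratic cost. Theorem \ref{uniq}(i) is a relative of the Morse--Sard theorem for d.c.\ functions in the plane \cite{PZ}. Theorem \ref{uniq}(iii) builds on Whitney's example \cite{Whitney}, whose relevance was pointed out in \cite{SemU}.

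Section \ref{sec-prel} fixes the notation, and Section \ref{sec-ot} relates \eqref{GIP} and \eqref{A} to transport plans. Weak solutions are constructed and estimated in Section \ref{sec-disc}. Theorem \ref{main} is proved in Section \ref{sec-pot}. Section \ref{sec-uniq} contains the positive part of Theorem \ref{uniq}, and the appendix contains the counterexample.

\section{Preliminaries}\label{sec-prel}

For the basic facts on convex bodies used here, see \cite{Schneider}. Let $\K$ be the set of convex bodies in $\R^{m+1}$ with the origin in their interior, and let $B$ be the closed unit ball. For $K\in\K$, the support function $h_K$ and the radial function $\rho_K$ are Lipschitz on $\Sm$, with values in $[r_K,R_K]$. The radial map $\vec\rho_K(x)=\rho_K(x)x$ is biLipschitz. We always have $\rho_K(x)\la n,x\ra\le h_K(n)$, and we consider the compact set
\[
\Sigma_K=\{(n,x)\in\Sm\times\Sm;\ \rho_K(x)\la n,x\ra=h_K(n)\}=\{(n,x);\ n\in\Gau(x)\}.
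\]
Note that
\begin{equation}\label{angle}
\la n,x\ra\ge r_K/R_K\quad\text{on }\Sigma_K .
\end{equation}
For a Borel set $\omega$, the set $\Gau(\omega)$ is a projection of a Borel set. It is therefore measurable for the completion of $\lambda$, which gives its meaning to \eqref{GIP}.

Let $\N_K$ be the set of $n$ such that $(n,x)\in\Sigma_K$ for more than one $x$. These are the points of $\Sm$ at which the $1$-homogeneous function $h_K$ is not differentiable. For $n\notin\N_K$, the unique such $x$ is $T_K(n)=\nabla h_K(n)/|\nabla h_K(n)|$, and $T_K$ is continuous on $\Sm\setminus\N_K$.

A gnomonic chart is the map $\R^m\ni z\mapsto (z,1)/|(z,1)|$, followed by an orthogonal transformation. In the standard chart, $\N_K$ is the set where the convex function $h_K(\cdot,1)$ is not differentiable. Conversely, if $g:\R^m\to\R$ is convex and $D\subset\R^m$ is a closed ball, then the compact set $M=\conv\{(p,g(z)-\la p,z\ra);\ z\in D,\ p\in\partial g(z)\}$ satisfies $h_M(\cdot,1)=g$ on $D$. Hence, for $t$ large, $K=M+tB$ belongs to $\K$ and
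\begin{equation}\label{ext}
h_K(z,1)=g(z)+t\sqrt{1+|z|^2}\quad\text{for }z\in D.
\end{equation}

\begin{lemma}\label{lem-dc}
The measure $\lambda$ vanishes on d.c.\ hypersurfaces if and only if $\lambda(\N_K)=0$ for all $K\in\K$.
\end{lemma}

\begin{proof}
By a theorem of Zaj\'{\i}\v cek \cite{Zaj}, the set where a convex function on $\R^m$ is not differentiable is covered by countably many graphs, over coordinate hyperplanes, of differences of convex functions. This gives one implication. Conversely, let $\lambda$ charge the graph of $g_1-g_2$. The convex function $g(y,s)=\max(g_1(y),s+g_2(y))$ is differentiable at no point of this graph. For $D$ large, the body in \eqref{ext} thus has $\lambda(\N_K)>0$.
\end{proof}

\section{Optimal mass transport}\label{sec-ot}

We write $\Pi(\lambda,\mu)$ for the set of transport plans, that is, of probability measures on $\Sm\times\Sm$ with marginals $\lambda$ and $\mu$. A plan is optimal if it minimises $\int c\,d\pi$. By compactness, the support of a plan projects onto $\supp\lambda$ and onto $\supp\mu$. For $K\in\K$, the function
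\[
s_K(n,x)=c(n,x)+\ln h_K(n)-\ln\rho_K(x)
\]
is continuous with values in $[0,+\infty]$, and its zero set is $\Sigma_K$.

\begin{lemma}\label{lem-opt}
If $K$ is a weak solution, then the optimal plans are exactly the plans supported in $\Sigma_K$.
\end{lemma}

\begin{proof}
On $\Pi(\lambda,\mu)$, the functionals $\int c\,d\pi$ and $\int s_K\,d\pi$ differ by a finite constant, and the minimum of the second is $0$.
\end{proof}

\begin{lemma}\label{lem-sol}
A body $K\in\K$ solves \eqref{GIP} if and only if it is a weak solution and $\lambda(\N_K)=0$.
\end{lemma}

\begin{proof}
Let $K$ be a solution and let $\omega,\omega'$ be disjoint closed balls. As $\mu$ is additive, $\Gau(\omega)\cap\Gau(\omega')$ is $\lambda$-negligible. Since $\N_K$ is a countable union of such intersections, $\lambda(\N_K)=0$.

Now assume only that $\lambda(\N_K)=0$. Then $\lambda(\Gau(\omega))=\lambda(T_K^{-1}(\omega))$ for all Borel $\omega$, and $(\mathrm{Id},T_K)_\sharp\lambda$ is the only measure on $\Sigma_K$ with first marginal $\lambda$. So being a solution and being a weak solution both amount to $(T_K)_\sharp\lambda=\mu$.
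\end{proof}

\begin{lemma}\label{lem-stab}
Let $\lambda_j\to\lambda$ and $\mu_j\to\mu$ weakly. If each pair $(\lambda_j,\mu_j)$ has a weak solution $K_j$ with $R_{K_j}/r_{K_j}\le \Lambda$, then $(\lambda,\mu)$ has a weak solution with the same bound.
\end{lemma}

\begin{proof}
Dilate so that $B\subset K_j\subset \Lambda B$. Along a subsequence $K_j\to K$, the support and radial functions converge uniformly, and the associated plans converge weakly to some $\pi\in\Pi(\lambda,\mu)$. The nonnegative function $h_K(n)-\rho_K(x)\la n,x\ra$ then has zero integral with respect to $\pi$.
\end{proof}

We shall use Strassen's theorem \cite{Strassen} in the following form. A closed set $E\subset\Sm\times\Sm$ supports a plan if and only if $\lambda(G)+\mu(F)\le1$ for all compact sets $G,F$ such that $G\times F$ misses $E$.

\begin{prop}\label{prop-A}
Condition \eqref{A} holds if and only if $\lambda$ and $\mu$ are $\ep$-related for some $\ep>0$. In particular, \eqref{A} is necessary for a weak solution to exist.
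\end{prop}

\begin{proof}
If the measures are $\ep$-related through $\pi$ and $2\delta=\arcsin\ep$, then $\pi((\omega^*)_\delta\times\omega_\delta)=0$ for every convex $\omega$. This gives \eqref{A}.

If they are $\ep$-related for no $\ep>0$, there are compact sets $G_k,F_k$ with $\la n,x\ra<1/k$ on $G_k\times F_k$ and $\lambda(G_k)+\mu(F_k)>1$. These sets are nonempty, so we may assume that they converge in the Hausdorff distance to sets $G$ and $F$. Then $\omega=G^*$ is convex, $F\subset\omega$ and $G\subset\omega^*$. For any $\delta>0$ and $k$ large we have $F_k\subset\omega_\delta$ and $G_k\subset(\omega^*)_\delta$, so \eqref{A} fails. The last claim follows from \eqref{angle}.
\end{proof}

We end this section by comparing \eqref{A} with the earlier conditions.

\begin{prop}\label{prop-WA}
If $\lambda$ vanishes on great subspheres, then \eqref{WA} implies \eqref{A}.
\end{prop}

\begin{proof}
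Let $\omega$ be convex. If $\omega$ lies in an open hemisphere, then so does $F=\overline{\omega_\delta}$ for some $\delta\le\beta/2$. As $F_{\pi/2-\beta}$ misses $(\omega^*)_\delta$, \eqref{WA} gives \eqref{A}. Otherwise $\omega^*$ has empty interior, so it lies in a great subsphere and $\lambda(\omega^*)=0$. If $\mu(\omega)<1$, then \eqref{A} holds for $\delta$ small. If $\mu(\omega)=1$, then $\lambda(\omega_{\pi/2-\beta})=1$, and so $\lambda((\omega^*)_\beta)=0$.
\end{proof}

\begin{example}\label{ex-Sem}
Let $G$ be the closed cap of radius $\pi/4$ centred at $e$, and let $\omega=-G$, so that $\omega^*=G$. Let $\lambda$ be the uniform probability measure on $G\cup\omega$. Take a dense sequence $(x_k)_{k\ge1}$ in $\Sm\setminus\omega$. The numbers $b_k=\lambda(G\cap\{x_k\}_{\pi/2})$ are positive, so we can choose $w_k>0$ with $\sum_{j\ge k}w_j<b_k$ for all $k$. Set
\[
\mu=\tfrac12\delta_{-e}+\mu',\qquad \mu'=\Big(\tfrac12-\sum_kw_k\Big)\delta_e+\sum_kw_k\delta_{x_k}.
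\]
This measure is not concentrated on a closed hemisphere.

Let $F$ be closed. For $\beta<\pi/4$ we have $\frac12\delta_{-e}(F)\le\lambda(\omega\cap F_{\pi/2-\beta})$. We also have $\mu'(F)\le\lambda(G\cap F_{\pi/2-\beta})$ for $\beta$ small enough, depending on $F$. This is clear if $e\in F$ or $\mu'(F)=0$. In the remaining case it follows from $\mu'(F)<b_k$, where $k$ is the first index with $x_k\in F$. Thus \eqref{WA} holds with $\beta$ depending on $F$. However $\lambda(\omega^*)+\mu(\omega_\delta)>1$ for all $\delta>0$, so there is no solution.
\end{example}

\section{Discretisation and a bound on the radii}\label{sec-disc}

In this section and in the appendix, $C$ and $c_0$ denote positive constants whose value may change from line to line. In this section they depend only on $m$.

\subsection{Existence of weak solutions}

For $K\in\K$ and $\tau\in\R$, define
\[
V_K(\tau)=\int_{4B}\dist(z,e^{-\tau}K)^2\,dz .
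\]
Since $0\in K$, this continuous function is nondecreasing, and $0\le V_K\le C$.

\begin{lemma}\label{lem-V}
Let $(n,x)\in\Sigma_K$, $\theta=\la n,x\ra$ and $\tau=\ln\rho_K(x)$. Then
\[
V_K(\tau+\ln4)-V_K(\tau)\ge c_0\,\theta^{(m+1)/2}.
\]
\end{lemma}

\begin{proof}
The body $K'=e^{-\tau}K$ contains the segment $[0,x]$ and lies in $\{\la n,\cdot\ra\le\theta\}$. Let
\[
\Omega=\{ax+bn+w;\ \tfrac12\le a\le1,\ 1\le b\le2,\ w\perp n,\ |w|^2\le\theta/4\}\subset4B.
\]
For $z=ax+bn+w\in\Omega$ we have
\[
\dist(z,K')^2\le b^2+\frac\theta4,\qquad
\dist(z,\tfrac14K')^2\ge\Big(b+a\theta-\frac\theta4\Big)^2\ge b^2+\frac\theta2 .
\]
So the increment of $V_K$ is at least $\theta|\Omega|/4$. Keeping only the points with $a=1$ gives $|\Omega|\ge c_0\theta^{m/2}$. Keeping only those with $w\perp x$ gives $|\Omega|\ge c_0\sqrt{1-\theta^2}\,\theta^{(m-1)/2}$. In all cases $|\Omega|\ge c_0\theta^{(m-1)/2}$.
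\end{proof}

\begin{prop}\label{prop-weak}
If $\lambda$ and $\mu$ are $\ep$-related, $0<\ep\le1$, there is a weak solution $K$ with $\ln(R_K/r_K)\le C\ep^{-(m+1)/2}$.
\end{prop}

\begin{proof}
Let $\pi'$ be a plan supported in $\{\la n,x\ra\ge\ep\}$. It is a weak limit of finitely supported probability measures on the same set. By Lemma \ref{lem-stab} we may therefore assume that $\lambda=\sum\lambda_i\delta_{n_i}$ and $\mu=\sum\mu_j\delta_{x_j}$ are finite sums with positive weights.

\emph{Step 1: choice of $K$.} The transport problem is now a linear programme on the pairs with $\la n_i,x_j\ra>0$. It is feasible thanks to $\pi'$; let $\pi$ be an optimal plan. The dual programme is to maximise
\[
\Phi=\sum_j\mu_j\ln\rho_j-\sum_i\lambda_i\ln h_i
\]
over positive numbers $h_i,\rho_j$ such that $\rho_j\la n_i,x_j\ra\le h_i$ for all $i,j$. Call $(i,j)$ \emph{tight} if equality holds. By linear programming duality maximisers exist, and for each of them all pairs with $\pi_{ij}>0$ are tight. In particular, the $\rho_j$ are then continuous functions of the $h_i$.

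The problem is invariant under dilations. So there are maximisers with all $h_i\ge1$, and among them we can choose one for which $\sum h_i$ is least. Set
\[
H=\max_i h_i,\qquad K=\conv\big(B\cup\{\rho_jx_j\}_j\big).
\]
Then $h_K(n_i)\le h_i$. Hence, for a tight pair, $h_K(n_i)=h_i$, $\rho_K(x_j)=\rho_j$ and $(n_i,x_j)\in\Sigma_K$. Thus $K$ is a weak solution. Moreover,
\begin{equation}\label{eq-pi'}
\pi'_{ij}>0\ \Longrightarrow\ \ep\rho_j\le h_i ,
\end{equation}
so that $B\subset K\subset(H/\ep)B$. It remains to bound $\ln H$.

\emph{Step 2: for each $t\in[1,H)$ there is a tight pair with $\ep\rho_j\le t<h_i$.} Let $I=\{i;\ h_i>t\}$, which is nonempty, and $J=\{j;\ \ep\rho_j>t\}$. By \eqref{eq-pi'}, $\sum_J\mu_j\le\sum_I\lambda_i$. Multiply the $h_i$, $i\in I$, and the $\rho_j$, $j\in J$, by $e^{-\delta}$, with $\delta>0$ small. Then $\Phi$ does not decrease, all the $h_i$ remain at least $1$, and $\sum h_i$ decreases strictly. So a constraint must be violated for every small $\delta$. This requires a tight pair with $i\in I$ and $j\notin J$.

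\emph{Step 3: covering the scales.} To each tight pair with $\theta=\la n_i,x_j\ra\ge\ep$ we attach the interval
\[
[\ln\rho_j,\ \ln\rho_j+\ln(4\theta/\ep)]=[\ln\rho_j,\ \ln(4h_i/\ep)].
\]
The pair found in Step 2 has $\theta=h_i/\rho_j>\ep$, and its interval contains $\ln(t/\ep)$. So these finitely many intervals cover an interval of length $\ln H$. Each of them contains $[\ln\rho_j,\ln\rho_j+\ln 4]$ and has length at most $4\theta/\ep\le4(\theta/\ep)^{(m+1)/2}$. By Lemma \ref{lem-V}, this length is at most $C\ep^{-(m+1)/2}$ times the increment of $V_K$ on the interval. A minimal subfamily with the same union covers no point more than twice. Therefore
\[
\ln H\le 2C\ep^{-(m+1)/2}\sup V_K ,
\]
and we conclude using $\ln(1/\ep)\le\ep^{-(m+1)/2}$.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem \ref{radii}(ii)]
Fix an integer $M\ge2$. Take a Hamiltonian path in the grid $\{0,\dots,M\}^{m-1}\times\{0,\dots,M^2\}$ along which the last coordinate does not decrease, by running back and forth through the successive layers. Dilate it by $2$ and insert the midpoints of its edges. We obtain points $p_k=(y_k,s_k)\in\mathbb Z^{m-1}\times\mathbb Z$, $0\le k\le N$, with $N\ge M^{m+1}$. Two of them are at $\ell^1$-distance $1$ only if they are consecutive. Hence
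\[
D(k,l)=|y_l-y_k|^2+s_l-s_k
\]
equals $0$ for $l=k$, equals $1$ for $l=k+1$, and is at least $2$ for $l\ge k+2$. For $1\le k\le N$, set
\[
\xi_k=\Big(\frac{y_k}M,\frac{|y_k|^2+s_k}{M^2},1\Big),\qquad
\nu_k=\Big(\frac{2y_{k-1}}M,-1,\frac{2-|y_{k-1}|^2+s_{k-1}}{M^2}\Big).
\]
These vectors have norms in $[1,C]$, and $\la\nu_k,\xi_l\ra=(2-D(k-1,l))/M^2$. Thus
\begin{equation}\label{eq-tri}
\la\nu_k,\xi_{k-1}\ra=2M^{-2},\qquad\la\nu_k,\xi_k\ra=M^{-2},\qquad\la\nu_k,\xi_l\ra\le0\ \text{ for }l>k .
\end{equation}
Let $\lambda$ and $\mu$ be uniform on the distinct points $n_k=\nu_k/|\nu_k|$ and $x_k=\xi_k/|\xi_k|$ respectively. For $\ep$ small, let $M$ be the largest integer with $(CM)^{-2}\ge2\ep$. Then $\la n_k,x_k\ra\ge2\ep$ and $N\ge c_0\ep^{-(m+1)/2}$.

Let $K$ be a weak solution. By \eqref{angle} and \eqref{eq-tri}, the associated plan is a multiple of a triangular doubly stochastic matrix, so it is diagonal. If $t_k>0$ is defined by $t_k\xi_k\in\partial K$, we get for $k\ge2$
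\[
t_kM^{-2}=h_K(\nu_k)\ge\la\nu_k,t_{k-1}\xi_{k-1}\ra=2t_{k-1}M^{-2}.
\]
Hence $R_K/r_K\ge2^{N-1}/C$.

Finally, replace each atom by a smooth bump of radius $1/j$, and take the convex combination with the uniform measure, the latter having weight $1/j$. For $j$ large the resulting measures are $\ep$-related, and they have smooth positive densities. By Lemma \ref{lem-stab}, for $j$ large all their solutions satisfy $R_K/r_K\ge2^{N-2}/C$.
\end{proof}

\section{Building a potential with the smallest contact set}\label{sec-pot}

Assume \eqref{A}. By Propositions \ref{prop-A} and \ref{prop-weak} there is a weak solution $K$. By Lemma \ref{lem-opt} there is an optimal plan $\pi_o$, and $\Gamma=\supp\pi_o$ lies in $\Sigma_L$ for every weak solution $L$. Write $X=\supp\lambda$ and $Y=\supp\mu$, and let $Z\subset X\times Y$ be the set of critical pairs.

For points $(n_i,x_i)\in\Gamma$ with $n_{k+1}=n_1$, and for any weak solution $L$,
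\begin{equation}\label{eq-tel}
\sum_{i=1}^k\big(c(n_{i+1},x_i)-c(n_i,x_i)\big)=\sum_{i=1}^ks_L(n_{i+1},x_i)\ge s_L(n_1,x_k).
\end{equation}
Therefore
\begin{equation}\label{eq-Z}
Z\subset\Sigma_L\quad\text{for every weak solution }L.
\end{equation}
We now show that a single body realises equality on $X\times Y$. In particular, $Z$ does not depend on $\pi_o$.

\begin{prop}\label{prop-star}
There is a weak solution $K_*$ with $R_{K_*}/r_{K_*}\le3R_K/r_K$ and $\Sigma_{K_*}\cap(X\times Y)=Z$, such that a point $n\in X$ belongs to $\N_{K_*}$ if and only if at least two pairs $(n,x)$ are critical.
\end{prop}

\begin{proof}
Call a pair of functions $v:X\to[0,1]$, $u:Y\to[0,1]$ \emph{admissible} if $s_K(n,x)-v(n)+u(x)$ is nonnegative on $X\times Y$ and vanishes on $\Gamma$.

\emph{Step 1: admissible pairs define weak solutions.} Let $L$ be the closed convex hull of the ball $\frac13r_KB$ and of the points $e^{-u(x)}\rho_K(x)x$, $x\in Y$. Admissibility means that
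\[
e^{-u(x)}\rho_K(x)\la n,x\ra\le e^{-v(n)}h_K(n)\quad\text{on }X\times Y,
\]
with equality on $\Gamma$. The right-hand side is larger than $r_K/3$. As $\Gamma$ projects onto $X$ and $Y$, it follows that $h_L=e^{-v}h_K$ on $X$ and $\rho_L=e^{-u}\rho_K$ on $Y$. So $u$ and $v$ are continuous, $s_L=s_K-v+u$ on $X\times Y$, and $L$ is a weak solution with $R_L/r_L\le3R_K/r_K$.

The set generating $L$ is compact, and the ball does not reach the supporting hyperplane with normal $n\in X$. Hence the face of $L$ with normal $n\in X$ is
\begin{equation}\label{eq-face}
\conv\{\rho_L(x)x;\ x\in Y,\ s_L(n,x)=0\}.
\end{equation}

\emph{Step 2: removing one pair.} Let $(\bar n,\bar x)\in(X\times Y)\setminus Z$. A \emph{chain} is a sequence $(n_1,x_1),\dots,(n_k,x_k)$ in $\Gamma$ with $n_1=\bar n$. Its \emph{weight} is $\sum_{i<k}s_K(n_{i+1},x_i)$. Let $v(n)$ be the minimum of $1$ and of the infimum of the weights of the chains with $n_k=n$. Define $u(x)$ in the same way from the chains with $x_k=x$.

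Let $(n,x)\in X\times Y$. Appending a point $(n,x')\in\Gamma$ to a chain with $x_k=x$ shows that $v(n)\le u(x)+s_K(n,x)$. If $(n,x)\in\Gamma$, then in a chain with $n_k=n$ we may replace $x_k$ by $x$ without changing the weight, so $u(x)\le v(n)$. Thus $(v,u)$ is admissible.

Clearly $v(\bar n)=0$. If $s_K(\bar n,\bar x)+u(\bar x)$ were zero, then $(\bar n,\bar x)$ would be critical, by the equality in \eqref{eq-tel}. Hence $s_K-v+u>0$ at $(\bar n,\bar x)$.

\emph{Step 3: removing all pairs.} By Steps 1 and 2, the sets $\{s_K-v+u>0\}$, with $(v,u)$ admissible, are open in $X\times Y$ and cover the complement of $Z$. By Lindel\"of's property, a sequence $(v_j,u_j)_{j\ge1}$ suffices for this. The pair $\sum_j2^{-j}(v_j,u_j)$ is admissible; let $K_*$ be the associated body. Then $s_{K_*}>0$ on $(X\times Y)\setminus Z$, while $s_{K_*}=0$ on $Z$ by \eqref{eq-Z}. The last assertion follows from \eqref{eq-face}.
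\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{radii}(i)]
Let $L$ be a solution. By Lemma \ref{lem-sol} it is a weak solution and $\lambda(\N_L)=0$. Hence \eqref{A} holds and, by \eqref{eq-Z}, each $n\notin\N_L$ belongs to at most one critical pair. Conversely, if the two conditions of Theorem \ref{main}(i) hold, then $\lambda(\N_{K_*})=0$ and $K_*$ is a solution. This proves Theorem \ref{main}(i). Starting from the body $K$ of Proposition \ref{prop-weak}, we also get Theorem \ref{radii}(i).

If $\lambda$ vanishes on d.c.\ hypersurfaces, then every weak solution is a solution, by Lemmas \ref{lem-dc} and \ref{lem-sol}. So Theorem \ref{main}(ii) follows from Propositions \ref{prop-A} and \ref{prop-weak}.

For (iii), Lemma \ref{lem-dc} gives $K\in\K$ with $\lambda(\N_K)>0$. Let $T_1(n)$ and $T_2(n)$ be the directions of the lexicographically first and last points of the face of $K$ with normal $n$. These Borel maps differ on $\N_K$. Let $\mu$ be the second marginal of
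\[
\pi=\tfrac12(\mathrm{Id},T_1)_\sharp\lambda+\tfrac12(\mathrm{Id},T_2)_\sharp\lambda .
\]
Then $K$ is a weak solution, so \eqref{A} holds. By Lemma \ref{lem-opt}, $\pi$ is supported in $\Sigma_L$ for every weak solution $L$. Hence $\lambda(\N_L)\ge\lambda(\N_K)>0$, and $L$ is not a solution.
\end{proof}

\begin{remark}\label{rem-finite}
Suppose that both measures are finitely supported. Then every critical pair lies on a cycle for which \eqref{eq-tel} vanishes, and moving a little mass along this cycle gives an optimal plan charging the pair. With Proposition \ref{prop-star}, this shows that $Z$ is the union of the supports of the optimal plans. So, under \eqref{A}, a solution exists exactly when the optimal plan is unique and induced by a map.

This is not so in general. Let $\sigma$ be the uniform measure, let $K$ have a facet with normal $e$, and fix $x_0$ with $(e,x_0)\in\Sigma_K$. For $\lambda=\frac12(\sigma+\delta_e)$ and $\mu=\frac12((T_K)_\sharp\sigma+\delta_{x_0})$, only one plan is supported in $\Sigma_K$, and it is induced by a map. But every weak solution is a dilate of $K$ by Theorem \ref{uniq}, and $\lambda(\N_K)>0$.
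\end{remark}

\section{On the uniqueness of the solution}\label{sec-uniq}

Let $K$ and $L$ be weak solutions and let $f=\ln(h_K/h_L)$. By Lemma \ref{lem-opt}, the support $\Gamma$ of an optimal plan lies in $\Sigma_K\cap\Sigma_L$. In this section, constants may depend on $K$ and $L$.

\begin{lemma}\label{lem-bil}
For $(n,x),(n',x')\in\Gamma$, we have $|f(n)-f(n')|\le C|n-n'|\,|x-x'|$.
\end{lemma}

\begin{proof}
Let $\theta=r_K/R_K$. On $\Gamma$ we have $f(n)=\ln(\rho_K/\rho_L)(x)$, which is a Lipschitz function of $x$. This settles the case $|n-n'|\ge\theta/2$. Otherwise $\la n',x\ra$ and $\la n,x'\ra$ are at least $\theta/2$, by \eqref{angle}. From $h_K(n')\ge\rho_K(x)\la n',x\ra$ and $h_L(n)\ge\rho_L(x')\la n,x'\ra$ we get
\[
f(n)-f(n')\le\ln\frac{\la n,x\ra\la n',x'\ra}{\la n',x\ra\la n,x'\ra}
\le\frac{\la n\wedge n',x\wedge x'\ra}{\la n',x\ra\la n,x'\ra}\le\frac4{\theta^2}|n-n'|\,|x-x'|.
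\]
The two pairs play symmetric roles.
\end{proof}

The next lemma is a known ingredient of sharp versions of Sard's theorem, compare \cite{Bates}. We recall its proof.

\begin{lemma}\label{lem-sard}
Let $k\ge2$ and let $E$ be a subset of $\R^k$ or of $\mathbb S^k$. If $g:E\to\R$ satisfies $|g(z)-g(z')|\le C|z-z'|^k$, then $g(E)$ is Lebesgue negligible.
\end{lemma}

\begin{proof}
Using charts and extending $g$ by continuity, we may assume that $E\subset\R^k$ is compact. Coverings by cubes show that $g$ maps negligible sets to negligible sets. So it is enough to consider the density points $z$ of $E$.

Fix an integer $J$. For $r$ small, every ball of radius $r/J$ centred in $B(z,r)$ meets $E$. Any point of $E\cap B(z,r)$ is then joined to $z$ by $J$ steps in $E$ of length at most $3r/J$. Hence $g$ oscillates by at most $C'J^{1-k}r^k$ on $E\cap B(z,r)$. By Vitali's lemma, the density points are covered by such balls $B(z_i,r_i)$, with $r_i\le1$ and with the balls $B(z_i,r_i/5)$ disjoint. Since $\sum r_i^k$ is bounded independently of $J$, we conclude by letting $J\to\infty$.
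\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}(i)]
For $w\in\partial(K+B)$, let $p(w)$ be the nearest point of $K$. The map $w\mapsto(w-p(w),\,p(w)/|p(w)|)$ is Lipschitz and maps $\partial(K+B)$ onto $\Sigma_K$. Composing it with the radial map of $K+B$ gives a Lipschitz surjection $z\mapsto(n(z),x(z))$ from $\Sm$ onto $\Sigma_K$. Let $E$ be the preimage of $\Gamma$ and let $g(z)=f(n(z))$.

By Lemma \ref{lem-bil}, $|g(z)-g(z')|\le C|z-z'|^2$ on $E$. As $m\le2$, we may view $E$ as a subset of $\mathbb S^2$. By Lemma \ref{lem-sard}, $f(\supp\lambda)=g(E)$ is negligible. The image under $f$ of a connected subset of $\supp\lambda$ is then a negligible interval, that is, a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}(ii)]
Let $q=m/(m-1)$ and let $P:[0,1]\to\supp\lambda$ have finite $q$-variation. If $f\circ P$ is not constant, we may restrict and reverse $P$ so that $a=f(P(0))<b=f(P(1))$. For $t\in[a,b]$, let $\tau(t)$ be the first time at which $f\circ P=t$; it increases with $t$. Set $n(t)=P(\tau(t))$ and choose $x(t)$ with $(n(t),x(t))\in\Gamma$.

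Let $U(t)$ be the supremum of $\sum_i|P(t_{i+1})-P(t_i)|^q$ over the subdivisions of $[0,\tau(t)]$. The function $U$ is bounded and nondecreasing, and $|n(t)-n(t')|^q\le|U(t)-U(t')|$. Since $U$ is differentiable almost everywhere, the sets
\[
E_j=\{t;\ |U(t)-U(t')|\le j|t-t'|\ \text{ for all }t'\in[a,b]\},\qquad j\ge1,
\]
cover almost all of $[a,b]$. For $t,t'\in E_j$, Lemma \ref{lem-bil} gives
\[
|t-t'|\le C\,(j|t-t'|)^{1-1/m}\,|x(t)-x(t')|,
\]
that is, $|t-t'|\le C^mj^{m-1}|x(t)-x(t')|^m$. So $t\mapsto x(t)$ is injective on $E_j$, and its inverse satisfies the hypothesis of Lemma \ref{lem-sard} with $k=m$. Each $E_j$ is thus negligible, a contradiction.
\end{proof}

\section*{Appendix}

Here we prove Theorem \ref{uniq}(iii). We work in the standard gnomonic chart. Let $N=2^m$. Since $m\ge3$ and $q>m/(m-1)$, we can fix $a<1/2$ such that
\[
Na>2\qquad\text{and}\qquad Na^q<1 .
\]

\smallskip\noindent{\bf A function of Whitney type.}
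Let $Q=[0,1]^m$ and $\one=(1,\dots,1)$. Choose two disjoint closed intervals of length $a$ in $(0,1)$. Their products are $N$ disjoint cubes $Q_j=S_j(Q)$, where $S_j$ is a homothety of ratio $a$. For a word $w=j_1\cdots j_k$, let $S_w=S_{j_1}\circ\dots\circ S_{j_k}$. Then $\bigcup_{|w|=k}S_w(Q)=(I_k)^m$, where $I_k$ is a union of $2^k$ intervals of length $a^k$.

Choose pairwise disjoint polygonal arcs $\gamma_0,\dots,\gamma_N$, lying in $\inte Q\setminus\bigcup Q_j$ except for their endpoints, as follows: $\gamma_0$ goes from $0$ to $S_1(0)$, $\gamma_j$ goes from $S_j(\one)$ to $S_{j+1}(0)$ for $0<j<N$, and $\gamma_N$ goes from $S_N(\one)$ to $\one$. This is possible by general position, since $m\ge3$.

Let $\varphi_0$ be a smooth function, equal to $1$ near $\one$ and supported in the ball $B(\one,1/2)$. There is a smooth function $\varphi_1$ such that
\begin{gather*}
\varphi_1=\varphi_0\ \text{ near }\R^m\setminus\inte Q,\qquad \varphi_1=j/N\ \text{ near }\gamma_j,\\
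\varphi_1=(j-1+\varphi_0\circ S_j^{-1})/N\ \text{ near }Q_j .
\end{gather*}
Indeed these closed sets meet only at the endpoints of the arcs, and the prescriptions agree near those points. The function $\psi=\varphi_1-\varphi_0$ has compact support in $\inte Q$. Set
\[
f=\varphi_0+\sum_{k\ge0}N^{-k}\sum_{|w|=k}\psi\circ S_w^{-1}.
\]
The term of index $k$ is supported in $(I_k)^m$. Its gradient is bounded by $C(Na)^{-k}$ and its Hessian by $C(Na^2)^{-k}$. So $f$ is $C^1$, and it is supported in $Q\cup B(\one,1/2)$. By construction $f(0)=0$, $f(\one)=1$, and
\[
f\circ S_j=(j-1+f)/N\quad\text{on }Q .
\]
The terms with $k\ge1$ are supported in a compact subset of $\bigcup\inte Q_j$. Hence $f=\varphi_1$ is constant near each $\gamma_j$.

Let $U$ be the set of points of $\inte Q$ at distance less than $\delta$ from $\bigcup\gamma_j$, with $\delta$ so small that $\nabla f=0$ on $U$. By self-similarity, $\nabla f=0$ on the open set $O=\bigcup_wS_w(U)$. The closure of $O$ is the union of the sets $S_w(\overline U)$ and of the Cantor set $\bigcap_k(I_k)^m$.

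\smallskip\noindent{\bf H\"older paths in $\overline O$.}
Let $\tau=a^q$. As $N\tau<1$, we can divide $[0,1]$ into consecutive nontrivial intervals $J'_0,J_1,J'_1,\dots,J_N,J'_N$ with $|J_j|=\tau$. Given a path $P$ from $0$ to $\one$ in $Q$, define a new one which runs through $\gamma_j$ at constant speed on $J'_j$, and through $S_j\circ P$, affinely reparametrised, on $J_j$.

This operation contracts the uniform distance by the factor $a$. Starting from the diagonal of $Q$, its iterates $P_k$ converge to a path $P$, with $|P_k-P|\le Ca^k$ and $\mathrm{Lip}(P_k)\le C(a/\tau)^k$. Hence $|P(t)-P(t')|\le Ca^k$ whenever $|t-t'|\le\tau^k$, so $P$ is $1/q$-H\"older. Its image consists of the arcs $S_w(\gamma_j)$ and of the Cantor set. Every point of $S_w(\overline U)$ is joined to one of these arcs by a segment in $S_w(\overline U)$. So any two points of $\overline O$ are joined in $\overline O$ by a $1/q$-H\"older path.

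\smallskip\noindent{\bf The two bodies.}
Define a convex function $G$ on $\R$ by $G(0)=G'(0)=0$ and
\[
G''=\sum_{k\ge0}(Na^2)^{-k}\chi_{I_k}.
\]
The right-hand side has integral $\sum_k(2/(Na))^k<\infty$, so $G$ is $C^1$. Let $D$ be a closed ball containing $Q\cup\supp f$ in its interior. By \eqref{ext}, there is a compact convex set $M$ such that, for $t$ large, $K=M+tB$ belongs to $\K$ and
\[
h_K(z,1)=u(z):=\sum_{i=1}^mG(z_i)+t\sqrt{1+|z|^2}\quad\text{on }D.
\]

Let $W=\{n\in\Sm;\ n_1<0\text{ or }n_2<0\}$. This open set lies in no closed hemisphere. So there is $\beta>0$ such that for each $e\in\Sm$ some $n\in W$ has $\la n,e\ra>\beta$. We fix $t$ so large that, in addition, $t\beta>\max_{p\in M}|p|$.

We claim that $(1+\eta f)u$ is convex on $D$ for small $\eta>0$. Let $f_k$ and $u_k$ be obtained by truncating the series for $f$ and for $G''$ at the index $k$. These functions are $C^{1,1}$ and are bounded in $C^1(D)$ uniformly in $k$. Since $\chi_{(I_l)^m}(z)\le\chi_{I_l}(z_i)$ for each $i$, we have almost everywhere on $D$
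\[
\mathrm{Id}\le C\nabla^2u_k\qquad\text{and}\qquad\pm\nabla^2f_k\le C\nabla^2u_k ,
\]
with $C$ independent of $k$. Therefore
\begin{align*}
\nabla^2\big((1+\eta f_k)u_k\big)&=(1+\eta f_k)\nabla^2u_k+\eta(\nabla u_k\otimes\nabla f_k+\nabla f_k\otimes\nabla u_k)+\eta u_k\nabla^2f_k\\
&\ge(1-C\eta)\nabla^2u_k .
\end{align*}
The claim follows by letting $k\to\infty$.

Regard $f$ as a $0$-homogeneous function on $\R^{m+1}\setminus\{0\}$, equal to zero outside the cone over the chart. For $\eta$ small, the $1$-homogeneous function $(1+\eta f)h_K$ is positive away from the origin. It is convex on the cone over $D$, and it equals $h_K$ outside the cone over $\supp f$. So it is locally convex away from the origin, hence convex. It is therefore the support function of a body $L\in\K$.

\smallskip\noindent{\bf The measures.}
Let $\lambda$ be a probability measure whose density is smooth and positive exactly on $O\cup W$. On this set $\nabla f=0$, so $\nabla h_L=(1+\eta f)\nabla h_K$ and $T_L=T_K$ hold $\lambda$-almost everywhere. Thus $K$ and $L$ both solve \eqref{GIP} for $\mu=(T_K)_\sharp\lambda$.

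The set $\overline W$ is the union of two closed hemispheres, each containing the point $z=0$ of $\overline O$. So any two points of $\supp\lambda=\overline O\cup\overline W$ are joined in it by a $1/q$-H\"older path. On this support, $h_L/h_K$ takes both values $1$ and $1+\eta$.

Finally, $\nabla h_K(n)\in tn+M$. By the choice of $t$, for each $e\in\Sm$ we have $\la T_K(n),e\ra>0$ almost everywhere on a nonempty open subset of $W$. Hence $\mu$ is not concentrated on a closed hemisphere. \qed

\smallskip
The same estimates show that $u$ and $u+\eta f$ are convex on $D$, and these two functions have the same gradient on $\overline O$. So in $\R^m$, $m\ge3$, Kantorovitch potentials for the quadratic cost need not be unique up to a constant when one marginal has connected support. This answers Open problem 2 of \cite{Ford} in the negative.

\end{document}
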